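\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{cite}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wh}{\widehat}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{Thick Points and the Nonexistence of Fourier Frames\\ for Planar Brownian Motion}
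\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a L\'evy process in $\R^d$ whose characteristic exponent is
asymptotic to $\abs\xi^\alpha$, where $d\le\alpha\le2$. Let $\varrho$ be a
finite measure on $[0,1]$ whose lower and upper densities in the critical
dimension $d/\alpha$ are positive and finite on a set of positive measure.
We prove that, almost surely, no finite measure dominating $X_\#\varrho$
admits a frame measure. The obstruction is logarithmic. The upper frame
inequality forces the frequency measure of a ball of radius $R$ to be
$O(R^d(\log R)^{-b})$ for every $b<2$, while such a bound with $b>1$ is
incompatible with the lower frame inequality. In particular, the occupation
measure of planar Brownian motion almost surely has no Fourier frame. The
same holds for every recurrent isotropic stable process, and for the image
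of the one-fourth Cantor measure under linear Brownian motion.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\mu$ be a nonzero finite Borel measure on $\R^d$, and put
$e_\lambda(x):=e^{2\pi i\lambda\cdot x}$. For $f\in L^2(\mu)$, write
\[
  \wh{f\mu}(\xi):=\int_{\R^d}f(x)e^{-2\pi i\xi\cdot x}\dd\mu(x).
\]
A positive Borel measure $\Gamma$ on $\R^d$ is a \emph{frame measure} for
$\mu$ if, for some constants $0<A\le B<\infty$,
\begin{equation}\label{eq:frame}
  A\norm f_{L^2(\mu)}^2
  \le\int_{\R^d}\abs{\wh{f\mu}(\xi)}^2\dd\Gamma(\xi)
  \le B\norm f_{L^2(\mu)}^2,
  \qquad\forall f\in L^2(\mu).
\end{equation}
It is a \emph{Bessel measure} if the upper inequality holds; see
\cite{DutkayHanWeber2014}. When $\Gamma$ is the counting measure of a set
$\Lambda$, condition \eqref{eq:frame} says that
$\{e_\lambda:\lambda\in\Lambda\}$ is a \emph{Fourier frame} for $L^2(\mu)$.
Hence a measure with no frame measure has no Fourier frame, weighted or
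not, and no Riesz basis or orthonormal basis of exponentials.

\vspace{0.2cm}

We begin with what is known about the existence of Fourier frames. A
compactly supported absolutely continuous measure has one exactly when its
density is bounded above and away from zero on the set where it is
positive. This is due to Lai~\cite{Lai2011}, and Dutkay and
Lai~\cite{DutkayLai2014} proved the necessity for frame measures. Among
singular measures both behaviors occur. Jorgensen and
Pedersen~\cite{JorgensenPedersen1998} found an orthonormal basis of
exponentials for the one-fourth Cantor measure, whereas Iosevich, Lai, Liu
and Wyman~\cite{IosevichLaiLiuWyman2022} showed that surface measure on the
sphere has no Fourier frame. Their proof sets two estimates against each
other. Balls of large mass make the frequencies sparse, as observed by
Dutkay, Han, Sun and Weber~\cite{DutkayHanSunWeber2011}, and decay of
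$\wh\mu$ makes them dense. Li and Liu~\cite{LiLiu2025} developed criteria of
this kind and constructed Salem measures on the line, in every dimension
$0<s\le1$, that have no Fourier frame. Their examples include the Brownian
images of suitably chosen measures.

\vspace{0.2cm}

These results do not cover the most classical singular measure attached to
Brownian motion, namely the \emph{occupation measure}
\begin{equation}\label{eq:occupation}
  \mu_W(E):=\int_0^1\1_E(W_t)\dd t,\qquad E\subset\R^2,
\end{equation}
of a planar Brownian motion $W$. It is carried by a set of zero area, yet
its Fourier dimension and all of its local dimensions equal $2$. No
comparison of exponents can therefore decide whether it has a Fourier
frame, and we know of no earlier answer to this question. We show that the
answer is negative, for a general class of processes and time measures.

\vspace{0.2cm}

Let $X=(X_t)_{t\ge0}$ be a L\'evy process in $\R^d$ with $X_0=0$ and with
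right-continuous paths having left limits. Define its characteristic
exponent $\psi$ by $\E e^{-2\pi i\xi\cdot X_t}=e^{-t\psi(\xi)}$. We assume
throughout that
\begin{equation}\label{eq:exponent}
  \lim_{\abs\xi\to\infty}\frac{\psi(\xi)}{\abs\xi^\alpha}=1
  \quad\text{for some }d\le\alpha\le2,
  \qquad\text{and we put}\quad s:=\frac d\alpha\in\Bigl[\frac12,1\Bigr].
\end{equation}
Thus either $d=1$ and $1\le\alpha\le2$, or $d=\alpha=2$. We call a finite
Borel measure $\varrho$ on $[0,1]$ \emph{critical} if
\begin{equation}\label{eq:critical}
  0<\liminf_{r\to0}\frac{\varrho([t-r,t+r])}{r^s}
  \le\limsup_{r\to0}\frac{\varrho([t-r,t+r])}{r^s}<\infty
\end{equation}
for all $t$ in a set of positive $\varrho$-measure. Its image under $X$ is
the random measure
\[
  (X_\#\varrho)(E):=\varrho(\{t\in[0,1]:X_t\in E\}).
\]
We write $B(x,r)$ for the closed ball with center $x$ and radius $r$.

\begin{theorem}\label{thm:main}
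Let $X$ satisfy \eqref{eq:exponent}, and let $\varrho$ be a critical
measure. Almost surely, the following statements hold for every finite
Borel measure $\mu$ on $\R^d$ such that $\mu\ge cX_\#\varrho$ for some
$c>0$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item If $\Gamma$ is a Bessel measure for $\mu$, then, for every $1<b<2$,
\begin{equation}\label{eq:growth}
  \sup_{\omega\in\R^d}\ \sup_{R\ge2}\
  \frac{(\log R)^b}{R^d}\,\Gamma(B(\omega,R))<\infty.
\end{equation}
\item If a positive Borel measure $\Gamma$ satisfies \eqref{eq:growth} for
some $b>1$, then the lower inequality in \eqref{eq:frame} fails for every
$A>0$.
\item The measure $\mu$ admits no frame measure.
\end{enumerate}
\end{theorem}

\begin{remark}
The sharp known estimates for $\mu_W$ just fail to give the result. Dembo,
Peres, Rosen and Zeitouni~\cite{DemboPeresRosenZeitouni2001} proved that
$\sup_x\mu_W(B(x,\varepsilon))\sim2\varepsilon^2(\log\varepsilon)^2$, which
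yields \eqref{eq:growth} with $b=2$. Kahane's method~\cite{Kahane1985} gives
$\abs{\wh{\mu_W}(\xi)}^2=O(\abs\xi^{-2}\log\abs\xi)$. Together they bound
the contribution of the $j$th dyadic shell to
$\int\abs{\wh{\mu_W}}^2\dd\Gamma$ by $C/j$, which is not summable. Our proof
replaces the pointwise bound by a weighted $L^{2p}$ bound. This expresses
the fact that the large values of the Fourier transform are too rare to be
of use to $\Gamma$.
\end{remark}

\begin{remark}
The exceptional null event in Theorem~\ref{thm:main} depends on neither
$\mu$ nor $\Gamma$, so both may be chosen after the path is known. In
particular, one cannot create a Fourier frame by adding another finite
measure to $\mu_W$. Nor can one do so by running the path with a positive
continuous speed that depends on the path.
\end{remark}

The theorem applies to the following classical examples.

\begin{corollary}\label{cor:examples}
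Each of the following measures almost surely admits no frame measure.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item The measure $X_\#(g\dd t)$, where $X$ is a planar L\'evy process with
nondegenerate Gaussian part and $g\in L^1[0,1]$ is fixed, nonnegative and
nonzero. This includes $\mu_W$.
\item The occupation measure $X_\#(\1_{[0,1]}\dd t)$ of any recurrent
isotropic stable process. This includes the Cauchy process on the line.
\item The image under linear Brownian motion of any Ahlfors $\frac12$-regular
measure on $[0,1]$, such as the one-fourth Cantor measure.
\end{enumerate}
\end{corollary}

The proof works with the image $\nu$ of a regular part of $\varrho$ and
follows two independent lines:
\begin{align*}
  \sup_x\nu(B(x,\varepsilon))\ge c\,\varepsilon^d\abs{\log\varepsilon}^b
  &\quad\Longrightarrow\quad\text{part (i)},\\
  \E\abs{\wh\nu(\xi)}^{2p}\le C_p\abs\xi^{-dp}\ \text{ for all }p
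  &\quad\Longrightarrow\quad\text{part (ii)}.
\end{align*}
Part (iii) is their combination. The moment computation is
Kahane's~\cite{Kahane1985}. Thick points were analyzed in
\cite{DemboPeresRosenZeitouni2001} for planar Brownian motion and by
Daviaud~\cite{Daviaud2005} for the Cauchy process, in both cases with
Lebesgue measure in time. We give a direct proof of a slightly weaker lower
bound that holds for every critical time measure. To pass from $\nu$ to a
dominating measure $\mu$, we test the frame inequality on the density
$\mathrm d\nu/\mathrm d\mu$ instead of an indicator function. This device
was used by Wang~\cite{Wang2026} for the cylinder measures of overlapping
self-similar systems.

\vspace{0.2cm}

Section~\ref{sec:prelim} contains the reduction to a regular time measure,
estimates for small balls, and the growth bound for Bessel measures. In
Section~\ref{sec:moments}, we estimate the moments of $\wh\nu$ and deduce
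the failure of the lower frame inequality. In Section~\ref{sec:thick}, we
construct the thick points. Section~\ref{sec:proofs} completes the proofs
of the results above, and Section~\ref{sec:concluding} discusses the limits
of the method.

\section{Preliminaries}\label{sec:prelim}

This section collects three elementary tools. The letters $c$ and $C$
denote positive constants that may change from line to line.

\subsection{A Regular Part of the Time Measure}

For $0<u\le1$, a \emph{$u$-cell} is an interval $[ju,(j+1)u)$ with
$j\in\Z$.

\begin{lemma}\label{lem:regular}
If $\varrho$ is critical, then there exist a probability measure $\sigma$ on
$[0,1]$ and a constant $C_0\ge1$ such that $\sigma\le C_0\varrho$ and
\begin{align}
  &\sigma(I)\le C_0\abs I^s\quad\text{for every interval }I,
  \label{eq:frostman}\\
  &\text{at most $C_0u^{-s}$ of the $u$-cells have positive $\sigma$-measure,
  for every }0<u\le1.\label{eq:covering}
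\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:critical}, there exist an integer $n$ and a Borel set $F$ with
$\varrho(F)>0$ such that
\[
  n^{-1}r^s\le\varrho([t-r,t+r])\le nr^s,\qquad t\in F,\quad 0<r<1/n.
\]
Put $\sigma:=\varrho|_F/\varrho(F)$. An interval $I$ that contains a point
$t\in F$ lies in $[t-\abs I,t+\abs I]$. This gives \eqref{eq:frostman} when
$\abs I<1/n$, and longer intervals only affect the constant.

Now let $u<1/n$, and choose one point $t\in F$ in each $u$-cell that meets
$F$. The intervals $[t-u,t+u]$ each have $\varrho$-measure at least $u^s/n$,
and no point lies in more than three of them. Hence there are at most
$3n\varrho([0,1])u^{-s}$ such cells. For $u\ge1/n$, at most $n+1$ cells meet
$[0,1]$.
\end{proof}

We fix $\sigma$ for the rest of the paper and set
\begin{equation}\label{eq:nu}
  \nu:=X_\#\sigma.
\end{equation}
By \eqref{eq:frostman}, $\sigma$ has no atoms. Since the paths of $X$ are
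bounded on $[0,1]$, $\nu$ is a compactly supported probability measure.

\subsection{Hitting Small Balls}

\begin{lemma}\label{lem:balls}
There exists $t_0\in(0,1]$ such that, for $0<\theta\le t_0$ and
$\varepsilon=\theta^{1/\alpha}$,
\begin{align}
  \Pp(\abs{y+X_v}\le\varepsilon)&\le C\theta^s\max(v,\theta)^{-s},
  &&y\in\R^d,\quad0<v\le t_0,\label{eq:ball-upper}\\
  \Pp(\abs{y+X_v}\le\varepsilon)&\ge c\,\theta^sv^{-s},
  &&\abs y\le\varepsilon,\quad\theta\le v\le t_0.\label{eq:ball-lower}
\end{align}
The constants depend only on the law of $X$.
\end{lemma}

\begin{proof}
By \eqref{eq:exponent} and the continuity of $\psi$, we have
$\operatorname{Re}\psi(\xi)\ge\frac12\abs\xi^\alpha-C$. Hence $X_v$ has a
continuous density $p_v$, and Fourier inversion gives
\[
  v^sp_v(v^{1/\alpha}x)
  =\int_{\R^d}e^{2\pi i\xi\cdot x}e^{-v\psi(v^{-1/\alpha}\xi)}\dd\xi.
\]
The integrand is bounded by $e^{Cv-\abs\xi^\alpha/2}$, and
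$v\psi(v^{-1/\alpha}\xi)\to\abs\xi^\alpha$ as $v\to0$. By dominated
convergence, the left-hand side converges uniformly in $x$ to an isotropic
$\alpha$-stable density. That density is bounded, continuous and everywhere
positive, because it is a mixture of centered Gaussian densities.
Consequently, for all $v$ up to some $t_0$,
\[
  p_v(x)\le Cv^{-s}\quad(x\in\R^d),
  \qquad
  p_v(x)\ge cv^{-s}\quad(\abs x\le2v^{1/\alpha}).
\]
Integrate these bounds over $B(-y,\varepsilon)$, whose volume is a constant
multiple of $\varepsilon^d=\theta^s$. This proves both estimates for
$v\ge\theta$. For $v<\theta$, estimate \eqref{eq:ball-upper} is trivial.
\end{proof}

\subsection{The Growth of Bessel Measures}

The following standard estimate goes back
to~\cite{DutkayHanSunWeber2011}. It shows that a single heavy ball in space
controls every ball in frequency.

\begin{lemma}\label{lem:bessel}
Let $\Gamma$ be a Bessel measure for $\mu$ with bound $B$. If
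$\mu(B(x,\varepsilon))>0$, then
\[
  \Gamma\Bigl(B\Bigl(\omega,\frac1{6\varepsilon}\Bigr)\Bigr)
  \le\frac{4B}{\mu(B(x,\varepsilon))},\qquad\forall\omega\in\R^d.
\]
\end{lemma}

\begin{proof}
Let $f=e_\omega\1_{B(x,\varepsilon)}$. If
$\abs{\xi-\omega}\le1/(6\varepsilon)$ and $y\in B(x,\varepsilon)$, then
$e^{-2\pi i(\xi-\omega)\cdot(y-x)}$ has real part at least $1/2$. Hence
$\abs{\wh{f\mu}(\xi)}\ge\frac12\mu(B(x,\varepsilon))$ for such $\xi$. Since
$\norm f_{L^2(\mu)}^2=\mu(B(x,\varepsilon))$, the upper inequality in
\eqref{eq:frame} gives the claim.
\end{proof}

\section{Fourier Moments and the Lower Frame Bound}\label{sec:moments}

We first show that $\wh\nu$ belongs to a family of weighted $L^{2p}$ spaces.
We then show that this property prevents a logarithmically sparse measure
from satisfying the lower frame inequality. The second step is
deterministic.

\subsection{Weighted moments of the Fourier transform}

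For an integer $p\ge2$, define
\[
  w_p(\xi):=\frac{(1+\abs\xi)^{d(p-1)}}{(\log(e+\abs\xi))^2},
  \qquad
  I_p(\nu):=\int_{\R^d}\abs{\wh\nu(\xi)}^{2p}w_p(\xi)\dd\xi.
\]

\begin{proposition}\label{prop:moments}
Almost surely, $I_p(\nu)<\infty$ for every integer $p\ge2$.
\end{proposition}

\begin{proof}
Choose $\xi_0\ge1$ such that
$\operatorname{Re}\psi(\eta)\ge\frac12\abs\eta^\alpha$ for
$\abs\eta\ge\xi_0$, and let $\abs\xi\ge\xi_0$. Expand
$\abs{\wh\nu(\xi)}^{2p}$ as an integral with respect to
$\sigma^{\otimes2p}$, and order the times. Since $\sigma$ has no atoms, we
obtain a sum of $(2p)!$ integrals of the form
\[
  \int_{t_1<\cdots<t_{2p}}
  \exp\Bigl(-2\pi i\,\xi\cdot\sum_{j=1}^{2p}\epsilon_jX_{t_j}\Bigr)
  \dd\sigma(t_1)\cdots\dd\sigma(t_{2p}),
  \qquad\epsilon_j\in\{-1,1\}.
\]
Put $m_j:=\epsilon_j+\cdots+\epsilon_{2p}$. Then
\[
  \sum_{j=1}^{2p}\epsilon_jX_{t_j}
  =m_1X_{t_1}+\sum_{j=2}^{2p}m_j(X_{t_j}-X_{t_{j-1}}).
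\]
If $j$ is even, then $m_j$ is a sum of an odd number of signs, so
$\abs{m_j}\ge1$. By independence of increments, the expectation of the
integrand therefore has modulus at most
\[
  \prod_{j=1}^p\exp\bigl(-\tfrac12\abs\xi^\alpha(t_{2j}-t_{2j-1})\bigr).
\]
For $\lambda>0$ and $t'\in[0,1]$, condition \eqref{eq:frostman} gives
\[
  \int e^{-\lambda\abs{t-t'}}\dd\sigma(t)
  =\int_0^\infty\lambda e^{-\lambda u}\sigma([t'-u,t'+u])\dd u
  \le C\lambda^{-s}.
\]
Apply this with $\lambda=\frac12\abs\xi^\alpha$ to each variable of even
index. Since $\alpha s=d$, and since $\abs{\wh\nu}\le1$ everywhere, we get
\[
  \E\abs{\wh\nu(\xi)}^{2p}\le C_p(1+\abs\xi)^{-dp},\qquad\xi\in\R^d.
\]
Thus
\[
  \E I_p(\nu)\le C_p\int_{\R^d}
  \frac{\dd\xi}{(1+\abs\xi)^d(\log(e+\abs\xi))^2}<\infty.\qedhere
\]
\end{proof}

\subsection{Failure of the lower frame inequality}

The next lemma is a weighted inequality of Plancherel--P\'olya type.

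\begin{lemma}\label{lem:sampling}
Let $\nu$ be a compactly supported probability measure and let $p\ge2$.
There is a constant $C$, depending only on $\nu$ and $p$, such that every
positive Borel measure $\Gamma$ satisfies
\[
  \int_{\R^d}\abs{\wh\nu}^{2p}w_p\dd\Gamma
  \le C\,I_p(\nu)\sup_{\omega\in\R^d}\Gamma(B(\omega,2)).
\]
\end{lemma}

\begin{proof}
Choose $\varphi\in C_c^\infty(\R^d)$ equal to $1$ on the support of $\nu$.
Then $\wh\nu=\wh\nu*\wh\varphi$, and H\"older's inequality gives
\[
  \abs{\wh\nu(\xi)}^{2p}\le\norm{\wh\varphi}_{L^1}^{2p-1}
  \int_{\R^d}\abs{\wh\nu(\eta)}^{2p}\abs{\wh\varphi(\xi-\eta)}\dd\eta.
\]
The inequalities $1+\abs\xi\le(1+\abs\eta)(1+\abs{\xi-\eta})$ and
$\log(e+\abs\eta)\le(1+\abs{\xi-\eta})\log(e+\abs\xi)$ show that
\[
  w_p(\xi)\le w_p(\eta)(1+\abs{\xi-\eta})^N,\qquad N:=d(p-1)+2.
\]
Since $\wh\varphi$ decays rapidly,
\[
  \int_{\R^d}\abs{\wh\varphi(\xi-\eta)}(1+\abs{\xi-\eta})^N\dd\Gamma(\xi)
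  \le C\sup_\omega\Gamma(B(\omega,2))
\]
uniformly in $\eta$. The lemma follows from Tonelli's theorem.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $\nu$ be a compactly supported probability measure such that
$I_p(\nu)<\infty$ for every $p\ge2$. If $\Gamma$ satisfies
\eqref{eq:growth} for some $b>1$, then
\begin{equation}\label{eq:inf-zero}
  \inf_{\omega\in\R^d}\int_{\R^d}\abs{\wh\nu(\xi-\omega)}^2\dd\Gamma(\xi)=0.
\end{equation}
Consequently, if $\mu$ is a finite measure and $\mu\ge c\nu$ for some $c>0$,
then $\Gamma$ does not satisfy the lower inequality in \eqref{eq:frame}.
\end{proposition}

\begin{proof}
Choose $p$ so large that $\delta:=b-1-2/(p-1)>0$, and put
$\Gamma_\omega(E):=\Gamma(E+\omega)$. For $j\ge1$, condition
\eqref{eq:growth} gives
\[
  \int_{2^j<\abs\xi\le2^{j+1}}w_p^{-1/(p-1)}\dd\Gamma_\omega
  \le C\,2^{-jd}j^{2/(p-1)}\cdot2^{jd}j^{-b}=Cj^{-1-\delta}.
\]
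Hence H\"older's inequality and Lemma~\ref{lem:sampling} yield, for every
integer $n\ge1$,
\begin{align*}
  \int_{\abs\xi>2^n}\abs{\wh\nu}^2\dd\Gamma_\omega
  &\le\Bigl(\int\abs{\wh\nu}^{2p}w_p\dd\Gamma_\omega\Bigr)^{1/p}
  \Bigl(\int_{\abs\xi>2^n}w_p^{-1/(p-1)}\dd\Gamma_\omega\Bigr)^{1-1/p}\\
  &\le Cn^{-\delta(1-1/p)},
\end{align*}
where $C$ is independent of $\omega$ and $n$. Since $\abs{\wh\nu}\le1$, it
follows that
\begin{equation}\label{eq:near-far}
  \int_{\R^d}\abs{\wh\nu(\xi-\omega)}^2\dd\Gamma(\xi)
  \le\Gamma(B(\omega,2^n))+Cn^{-\delta(1-1/p)}.
\end{equation}
For fixed $n$, Tonelli's theorem and \eqref{eq:growth} give
\[
  \int_{B(0,r)}\Gamma(B(\omega,2^n))\dd\omega
  \le\abs{B(0,2^n)}\,\Gamma(B(0,r+2^n))=o(r^d),\qquad r\to\infty.
\]
Therefore $\inf_\omega\Gamma(B(\omega,2^n))=0$. Taking the infimum over
$\omega$ in \eqref{eq:near-far} and letting $n\to\infty$ proves
\eqref{eq:inf-zero}.

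Now let $\mu\ge c\nu$. The density $h:=\mathrm d\nu/\mathrm d\mu$ is bounded
by $1/c$ and is not zero. The functions $f_\omega:=e_\omega h$ all have the
same positive norm in $L^2(\mu)$, and
\[
  \wh{f_\omega\mu}(\xi)=\wh\nu(\xi-\omega).
\]
Thus \eqref{eq:inf-zero} contradicts the lower inequality in
\eqref{eq:frame}.
\end{proof}

\section{Thick Points}\label{sec:thick}

This section proves the following estimate for the measure $\nu$ in
\eqref{eq:nu}.

\begin{proposition}\label{prop:thick}
Let $1<b<2$. There exists $c>0$ such that, almost surely,
\[
  \sup_{x\in\R^d}\nu(B(x,\varepsilon))
  \ge c\,\varepsilon^d\Bigl(\log\frac1\varepsilon\Bigr)^b
\]
for all sufficiently small $\varepsilon>0$.
\end{proposition}

One successful visit to a ball of radius $\varepsilon$ deposits mass of
order $\varepsilon^d\log(1/\varepsilon)$. We show that the probability of
such a visit is at least a negative power of $\log(1/\varepsilon)$. We then
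ask for about $(\log(1/\varepsilon))^{b-1}$ successive visits to the same
ball, and repeat this experiment independently a large number of times.

\vspace{0.2cm}

For a large integer $k$, put
\[
  \ell:=2^{-k},\qquad\theta:=2^{-2k},\qquad
  \varepsilon_k:=\theta^{1/\alpha},\qquad L:=\lceil k^{b-1}\rceil,
\]
and let $\tau$ be the power of $2$ with $k^2\ell\le\tau<2k^2\ell$. We take
$k$ so large that $\tau\le t_0$. Constants in this section do not depend on
$k$. Define
\[
  \kappa(v):=\max(\abs v,\theta)^{-s},
  \qquad
  \cE(J):=\iint_{J\times J}\kappa(t-t')\dd\sigma(t)\dd\sigma(t').
\]
Decomposing into dyadic ranges of $\abs{t-t'}$ and using
\eqref{eq:frostman}, we obtain
\begin{equation}\label{eq:potential}
  \int\kappa(t-t')\dd\sigma(t')\le Ck,\qquad t\in[0,1].
\end{equation}

\subsection{Good time intervals}

Put $c_1:=(1-2^{-s})/(4C_0)$. We call an $\ell$-cell $J$ \emph{good} if
\begin{equation}\label{eq:good}
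  \sigma(J)\ge c_1\ell^s\qquad\text{and}\qquad\cE(J)\ge c_1k\,\sigma(J).
\end{equation}

\begin{lemma}\label{lem:good}
There are at least $\ell^{-s}/(2C_0)$ good cells.
\end{lemma}

\begin{proof}
By \eqref{eq:covering}, the cells that violate the first condition in
\eqref{eq:good} have total $\sigma$-measure at most $C_0c_1\le1/4$.

Let $H$ be the union of the cells that violate the second condition, and
put $\eta:=\sigma(H)$. Let $u$ run through the $k+1$ powers of $2$ in
$[\theta,\ell]$. Summing a geometric series gives
\[
  (1-2^{-s})\sum_uu^{-s}\,\1\{t\text{ and }t'\text{ lie in the same
  $u$-cell}\}\le\kappa(t-t').
\]
For each $u$, the set $H$ is a union of $u$-cells $I$. By the
Cauchy--Schwarz inequality and \eqref{eq:covering},
\[
  \sum_{I\subset H}\sigma(I)^2\ge\frac{\eta^2u^s}{C_0}.
\]
Therefore, with $J$ running through the $\ell$-cells,
\[
  c_1k\eta\ge\sum_{J\subset H}\cE(J)
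  \ge(1-2^{-s})\frac{(k+1)\eta^2}{C_0}=4c_1(k+1)\eta^2,
\]
and so $\eta\le1/4$. The good cells thus have total measure at least $1/2$.
Each has measure at most $C_0\ell^s$, which proves the lemma.
\end{proof}

\subsection{A single visit}

\begin{lemma}\label{lem:visit}
There exist $\lambda,c>0$ such that the following holds for all large $k$.
Let $J=[a,a+\ell)$ be a good cell, let $\abs y\le\varepsilon_k$, and let $u$
satisfy $a-u\ge\ell$ and $a+\ell-u\le\tau$. Then
\[
  M:=\int_J\1\{\abs{y+X_{t-u}}\le\varepsilon_k\}\dd\sigma(t)
\]
satisfies $\Pp(M>\lambda k\theta^s)\ge ck^{-3}$.
\end{lemma}

\begin{proof}
Put $D:=a-u$ and $q:=(\theta/D)^s$. For $t\in J$, let $V_t$ be the event
$\{\abs{y+X_{t-u}}\le\varepsilon_k\}$. Since $\theta\le D\le t-u\le2D$ and
$t-u\le t_0$, Lemma~\ref{lem:balls} gives
\[
  cq\le\Pp(V_t)\le Cq.
\]
By the Markov property and the same lemma, for times $t_1<t_2<t_3$ in $J$,
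\begin{align*}
  \Pp(V_{t_1}\cap V_{t_2})&\ge cq\,\theta^s\kappa(t_2-t_1)
  \qquad\text{if }t_2-t_1\ge\theta,\\
  \Pp(V_{t_1}\cap V_{t_2}\cap V_{t_3})
  &\le Cq\,\theta^{2s}\kappa(t_2-t_1)\kappa(t_3-t_2).
\end{align*}
By \eqref{eq:frostman}, the pairs with $\abs{t-t'}<\theta$ contribute at most
$2C_0\sigma(J)$ to $\cE(J)$. For large $k$, the remaining pairs therefore
contribute at least $\frac12c_1k\,\sigma(J)$, by \eqref{eq:good}.

Write $w:=q\,\sigma(J)$ and $m:=k\theta^s$. Integrating the three
probability estimates, and using \eqref{eq:potential} twice for the last
one, we find constants $c_2,C_2>0$ such that
\begin{equation}\label{eq:three-moments}
  \E M\le C_2w,\qquad\E M^2\ge c_2wm,\qquad\E M^3\le C_2wm^2.
\end{equation}
Let $\lambda:=c_2/(2C_2)$. The first estimate gives
\[
  \E[M^2;\,M\le\lambda m]\le\lambda m\,\E M\le\tfrac12c_2wm.
\]
The other two estimates and H\"older's inequality now yield
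\[
  \tfrac12c_2wm\le\E[M^2;\,M>\lambda m]
  \le(C_2wm^2)^{2/3}\,\Pp(M>\lambda m)^{1/3}.
\]
Hence $\Pp(M>\lambda m)\ge cw/m$. Finally, since $s\le1$,
\[
  \frac wm=\frac{\sigma(J)}{kD^s}\ge\frac{c_1}k\Bigl(\frac\ell\tau\Bigr)^s
  \ge\frac{c_1}{2k^3}.\qedhere
\]
\end{proof}

\subsection{Repeated visits}

\begin{proof}[\bf Proof of Proposition~\ref{prop:thick}]
We first arrange the good cells into blocks. By Lemma~\ref{lem:good}, at
least $\ell^{-s}/(4C_0)$ good cells $[j\ell,(j+1)\ell)$ have indices $j$ of
the same parity. Keep only these cells, so that any two of them are
separated by a gap of length at least $\ell$. Inside each $\tau$-cell, group
the kept cells from left to right into blocks of $L+1$ consecutive members.
At most $L$ kept cells are left over in each $\tau$-cell. By
\eqref{eq:covering} and $s\ge1/2$, the total number left over is at most
\[
  LC_0\tau^{-s}\le C_0\frac Lk\,\ell^{-s}=o(\ell^{-s}).
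\]
For large $k$, the number $N_k$ of blocks therefore satisfies
\begin{equation}\label{eq:blocks}
  N_k\ge\frac{c\,\ell^{-s}}{L+1}\ge\frac{c\,2^{k/2}}k.
\end{equation}

Fix a block $J_0,J_1,\ldots,J_L$, listed from left to right. Let $a_0$ be the
left endpoint of $J_0$, and put $Y_t:=X_t-X_{a_0}$ for $t\ge a_0$. For
$1\le i\le L$, define
\[
  M_i(t):=\int_{J_i\cap[0,t]}\1\{\abs{Y_v}\le\varepsilon_k\}\dd\sigma(v),
  \qquad
  T_i:=\inf\{t\ge a_0:M_i(t)>\lambda k\theta^s\},
\]
and put $T_0:=a_0$. Each $M_i$ is adapted, nondecreasing and continuous,
because $\sigma$ has no atoms. Hence $T_i$ is a stopping time for the
right-continuous filtration of $X$.

If $T_i<\infty$, then $M_i(T_i)=\lambda k\theta^s$ and $M_i(t)>M_i(T_i)$ for
all $t>T_i$. It follows that $T_i\in J_i$, and that
$\abs{Y_t}\le\varepsilon_k$ along a sequence of times decreasing to $T_i$.
By right-continuity, $\abs{Y_{T_i}}\le\varepsilon_k$. Both conclusions also
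hold for $i=0$.

On the event that $T_1,\ldots,T_{i-1}$ are finite, we may therefore apply
the strong Markov property at $T_{i-1}$ and use Lemma~\ref{lem:visit} with
\[
  J=J_i,\qquad u=T_{i-1},\qquad y=Y_{T_{i-1}}.
\]
The conditions on $u$ hold because $J_{i-1}$ and $J_i$ lie in the same
$\tau$-cell and are separated by a gap of length at least $\ell$. By
induction on $i$,
\begin{equation}\label{eq:success}
  \Pp(T_1,\ldots,T_L<\infty)\ge(ck^{-3})^L.
\end{equation}
Call the block \emph{successful} if this event occurs. In that case,
\begin{equation}\label{eq:heavy}
  \nu(B(X_{a_0},\varepsilon_k))\ge L\lambda k\theta^s
  \ge\lambda k^b\varepsilon_k^d.
\end{equation}

The success of a block depends only on the increments of $X$ between the
left endpoint of its first cell and the right endpoint of its last cell.
These time intervals are disjoint for distinct blocks, so the successes are
independent. By \eqref{eq:blocks} and \eqref{eq:success},
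\[
  \log\bigl(N_k(ck^{-3})^L\bigr)
  \ge\frac{\log2}2\,k-O(k^{b-1}\log k)\ge\frac k4
\]
for all large $k$, where we used $b<2$. The probability that no block is
successful is thus at most $\exp(-e^{k/4})$. By the Borel--Cantelli lemma,
almost surely \eqref{eq:heavy} holds for some block for every large $k$.

The ratio $\varepsilon_{k+1}/\varepsilon_k=2^{-2/\alpha}$ is constant, and
$k$ is proportional to $\log(1/\varepsilon_k)$. Monotonicity in the radius
now gives the assertion for all small $\varepsilon$.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

It remains to combine Sections~\ref{sec:moments} and~\ref{sec:thick}.

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
We work on the event of probability one on which the conclusion of
Proposition~\ref{prop:moments} holds, and on which that of
Proposition~\ref{prop:thick} holds for every rational $b\in(1,2)$. This event
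is defined in terms of $\nu$ alone. Let $\mu\ge cX_\#\varrho$ be a finite
measure. Since $\sigma\le C_0\varrho$, we have $\mu\ge(c/C_0)\nu$.

Let $\Gamma$ be a Bessel measure for $\mu$, and let $b\in(1,2)$ be rational.
For every large $R$, Proposition~\ref{prop:thick} provides a ball of radius
$1/(6R)$ whose $\mu$-measure is at least $c'R^{-d}(\log R)^b$, with $c'>0$
independent of $R$. By Lemma~\ref{lem:bessel},
\[
  \Gamma(B(\omega,R))\le CR^d(\log R)^{-b},\qquad\omega\in\R^d.
\]
After enlarging $C$, this holds for all $R\ge2$ by monotonicity. Rational
exponents suffice, so (i) follows.

Assertion (ii) is Proposition~\ref{prop:lower}. A frame measure would satisfy
\eqref{eq:growth} with $b=3/2$ by (i), and would then violate the lower
frame inequality by (ii). This proves (iii).
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:examples}]
The existence of a frame measure is invariant under invertible linear maps
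of $\R^d$, so we are free to normalize $X$ by such a map.

(i) By the L\'evy--Khintchine formula (see~\cite{Sato1999}),
$\psi(\xi)=Q(\xi)+o(\abs\xi^2)$, where $Q$ is a positive definite quadratic
form. After a linear change of variables, \eqref{eq:exponent} holds with
$d=\alpha=2$ and $s=1$. By the Lebesgue differentiation theorem, $g\dd t$
satisfies \eqref{eq:critical} at almost every point where $g>0$.
Theorem~\ref{thm:main} applies.

(ii) An isotropic $\alpha$-stable process in $\R^d$ is recurrent exactly when
$d\le\alpha$; see~\cite{Sato1999}. If $\alpha=d$, then $s=1$, Lebesgue
measure on $[0,1]$ is critical, and Theorem~\ref{thm:main} applies. The
remaining case $d=1<\alpha$ follows from known results. Here the occupation
measure almost surely has a continuous, compactly supported density, by the
theorems of Trotter~\cite{Trotter1958} and Boylan~\cite{Boylan1964}. Such a
density is not essentially bounded away from zero on the set where it is
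positive, so no frame measure exists by~\cite{DutkayLai2014}.

(iii) Here $d=1$, $\alpha=2$ and $s=1/2$. An Ahlfors $\frac12$-regular
measure satisfies \eqref{eq:critical} at every point of its support, so
Theorem~\ref{thm:main} applies.
\end{proof}

\section{Concluding Remarks}\label{sec:concluding}

We close with the scope of the method and two questions.

\vspace{0.2cm}

The proof needs the time measure to have the critical dimension $d/\alpha$.
In that case the moments of $\wh\nu$ decay at the rate that sits on the
boundary of square integrability, and a logarithmic excess of mass at one
point decides the matter. For time measures of smaller dimension, such as
Lebesgue measure for Brownian motion in $\R^d$ with $d\ge3$, the proof of
Proposition~\ref{prop:moments} no longer applies. We make no claim about
that case.

\vspace{0.2cm}

The first question concerns restrictions. Corollary~\ref{cor:examples}(i)
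allows any deterministic set of times of positive measure. It does not allow
a set chosen from the path so as to remove the thick points. Does some
nonzero measure that is absolutely continuous with respect to $\mu_W$ admit
a Fourier frame?

\vspace{0.2cm}

The second question concerns fractional Brownian motion in $\R^d$ with the
critical Hurst index $1/d$, where $d\ge3$. The deterministic arguments in
Lemma~\ref{lem:bessel} and Proposition~\ref{prop:lower} hold in every
dimension, but the construction in Section~\ref{sec:thick} uses the strong
Markov property. Does the occupation measure of this process also fail to
have a frame measure?

\end{document}
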